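\documentclass[leqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Eventual regularity of drift-diffusion equations]{A short proof of eventual regularity for a class of drift-diffusion equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the eventual regularity theorem of Miao and Xue for drift-diffusion equations with L\'evy-type diffusion and a velocity law of order zero, including their explicit bound on the regularization time. The increments of the solution are compared with one fixed modulus of continuity plus a constant which vanishes in finite time. A single two-point inequality rules out contact at all scales, so that no case analysis is needed. The same argument gives instantaneous regularization in the slightly supercritical case.
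\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq}
 \partial_t\theta+u\cdot\nabla\theta+\LL\theta=0,\qquad \theta|_{t=0}=\theta_0,
\end{equation}
for a scalar $\theta$ on $\R^d$, $d\ge1$, with velocity and diffusion
\begin{align}
 u(x)=\PP\theta(x)&=a\,\theta(x)+\mathrm{p.v.}\int_{\R^d}S(z)\,\theta(x+z)\dd z,\label{u}\\
 \LL\theta(x)&=\mathrm{p.v.}\int_{\R^d}\big(\theta(x)-\theta(x+z)\big)K(z)\dd z.\label{L}
\end{align}
Here $a\in\R^d$, and $S$ is an $\R^d$-valued Calder\'on--Zygmund kernel: it is homogeneous of degree $-d$, has mean zero on spheres, and satisfies $|S(z)|+|z||\nabla S(z)|\le C|z|^{-d}$. The kernel $K$ is radial and, for some $c_1\ge1$,
\begin{equation}\label{K}
 c_1^{-1}\frac{m(|z|^{-1})}{|z|^d}\le K(z)\le c_1\frac{m(|z|^{-1})}{|z|^d},\qquad z\ne0,
\end{equation}
where $m$ is smooth and positive on $]0,\infty[$ and, for some $0\le\sigma<\alpha\le1$,
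\begin{equation}\label{m}
 (\alpha-\sigma)\,m(r)\le r\,m'(r)\le\alpha\,m(r),\qquad r>0.
\end{equation}
This is Case (I) of Miao and Xue \cite{MX}, and its model is $\LL=|D|^\alpha$. A vanishing viscosity solution is a limit, along a sequence $\epsilon\to0$, of solutions of
\begin{equation}\label{reg}
 \partial_t\theta+u\cdot\nabla\theta+\LL\theta=\epsilon\Delta\theta,\qquad u=\PP\theta,
\end{equation}
with data $\phi_\epsilon*(\theta_01_{B_{1/\epsilon}})$, where $\phi_\epsilon$ is a standard mollifier.

The best known example is the surface quasi-geostrophic (SQG) equation, in which $d=2$ and $u=\nabla^\perp|D|^{-1}\theta$. For $\LL=|D|$ its global regularity is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}. Constantin and Vicol \cite{ConV} found a proof by nonlinear lower bounds, an approach recently shortened by Caselli \cite{Cas}. For $\LL=|D|^\alpha$, $\alpha<1$, eventual regularity was obtained by Silvestre \cite{Sil} for $\alpha$ near $1$, and by Dabkowski \cite{Dab} and Kiselev \cite{Kis} for all $\alpha$. Coti Zelati and Vicol \cite{CZV} gave a concise proof with an explicit time, which is the simplest earlier argument known to us.

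The class also contains the Burgers, porous media and C\'ordoba--C\'ordoba--Fontelos equations; for eventual regularization of the last one see \cite{Do,FM}. Slightly supercritical diffusion was treated for smooth data by Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV}.

Our purpose is to give a simple proof of the main theorem of \cite{MX}, which reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{MX}}]\label{thm1}
Assume \eqref{K}--\eqref{m}, $\divg u=0$ and $\theta_0\in L^2(\R^d)$. Then \eqref{eq}--\eqref{u} has a weak solution
\[
 \theta\in L^\infty([0,\infty[;L^2)\cap L^2([0,T];\dot H^{\frac{\alpha-\sigma}{2}})\qquad\text{for all }T<\infty,
\]
such that $\theta\in C^\infty(]t_0+t_1,\infty[\times\R^d)$ for every $t_0>0$, where $t_1$ depends only on $\alpha,\sigma,d,t_0$ and $\|\theta_0\|_{L^2}$.

If $\alpha\in]0,1[$ and $\sigma=0$, so that $m(r)=C_0r^\alpha$, then $T=\infty$ is allowed and, with $C=C(d)$,
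\begin{equation}\label{t1}
 t_1\le\frac C\alpha\Big(\frac{C2^{d/\alpha}}{t_0}\Big)^{\frac{d}{2(1-\alpha)}}
 \Big(\frac{C(1-\alpha)}{\alpha^5}\Big)^{\frac{\alpha}{1-\alpha}}\|\theta_0\|_{L^2}^{\frac{\alpha}{1-\alpha}}.
\end{equation}
\end{theorem}

As in \cite{MX}, the dependence on the fixed quantities $a,S,c_1,m(1)$ is not displayed. The proof gives the sharper bound \eqref{t1sharp}, and it has the following by-product.

\begin{theorem}\label{thm2}
Let $c_0>0$. Assume \eqref{K} only for $|z|\le c_0$ and \eqref{m} only for $r\ge c_0^{-1}$. Suppose that $K$ is integrable on $\{|z|\ge c_0\}$, that $\LL$ has a nonnegative symbol, and that
\begin{equation}\label{div}
 \int_0^{c_0}m(r^{-1})\dd r=\infty.
\end{equation}
\begin{enumerate}[(1)]
\item If $\divg u=0$ and $\theta_0\in L^2$, then vanishing viscosity solutions exist in the energy class of Theorem \ref{thm1}, and they belong to $C^\infty(]0,\infty[\times\R^d)$.
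\item If $K\ge0$, $t_*>0$ and $\beta\in]1-\alpha+\sigma,1[$, then global smooth solutions of \eqref{reg} are bounded in $L^\infty([t_*,\infty[;\dot C^\beta)$ in terms of $\|\theta(0)\|_{L^\infty}$, uniformly in $\epsilon$ and with no condition on $\divg u$.
\end{enumerate}
\end{theorem}

Both theorems rest on the next estimate, which does not use $\divg u=0$.

\begin{proposition}\label{prop}
Assume \eqref{K}--\eqref{m}. There is $c_*=c_*(d,a,S,c_1)>0$ with the following property. Let $M>0$, $\beta\in]1-\alpha+\sigma,1[$, and let $R>0$ satisfy
\begin{equation}\label{R}
 c_*(1-\beta)^2\int_0^Rm(r^{-1})\dd r>4M.
\end{equation}
Then there is $Q$, independent of $\epsilon\ge0$, such that every global smooth solution of \eqref{reg} with $|\theta|\le M$ satisfies
\begin{equation}\label{holder}
 \|\theta(t)\|_{\dot C^\beta}\le Q\qquad\text{for all}\quad t\ge t_1:=\frac{4}{c_*(\alpha-\sigma)(1-\beta)\,m(R^{-1})}.
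\end{equation}
\end{proposition}

In \cite{MX} the corresponding estimate is obtained by deforming a piecewise defined modulus of continuity. The maximum principle is checked in six regimes, most of them with subcases, and a separate lemma propagates the final modulus. We use instead the barrier
\[
 \omega(|x-y|)+b(t),\qquad \omega'(\xi)=\min\{\kappa\,m(\xi^{-1}),\,Q\beta\xi^{\beta-1}\},
\]
where $b$ decreases to zero in finite time. At a contact point, the dissipation and the velocity are estimated from the growth condition $\omega(\lambda\xi)\le\lambda^\beta\omega(\xi)$, $\lambda\ge1$, alone. This condition holds at all scales and survives the addition of $b(t)$. The lower bound on the dissipation comes from adding two consecutive increments, see \eqref{two}. That one line replaces the reflection formula of \cite{KNV,Kis,MX}, and also the quadratic identity and the nonlinear lower bound with optimized cutoff of \cite{CZV}. No propagation lemma is needed, since the argument can be started at any time.

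The other two steps are also proved here. A one-point barrier replaces the De Giorgi iteration used in \cite{MX} to pass from $L^2$ to $L^\infty$. One energy inequality gives both the global solvability of \eqref{reg} and the passage from $C^\beta$ to $C^\infty$, for which \cite{MX} relies on \cite{XY}. From outside we use only textbook facts: the boundedness of $\PP$ on $L^p$ for $1<p<\infty$ \cite[Chapter II]{Stein}, local solvability of semilinear heat equations, and the Aubin--Lions lemma.

\begin{remark}
Several ingredients are borrowed. The first-contact method and the far-field velocity estimate come from \cite{KNV}, a jump at the origin which closes in finite time from \cite{Kis}, and the slope $\kappa\,m(\xi^{-1})$ from \cite{DKSV}. The absorption of the near-field velocity by the dissipation is that of \cite[Lemma 2.7]{Do} and \cite[Lemma 2.9]{MX}. Lower bounds on a quadratic dissipation in terms of the growth of the modulus appear in \cite[Lemma 3.1]{CZV} and, for a critical electroconvection model, in \cite[Proposition 4.1]{ACILN}. Lemma \ref{lem-inf} follows the idea of C\'ordoba and C\'ordoba \cite{CC}. Lemma \ref{lem-reg}(2) is a criterion of Constantin--Wu type \cite{CW}, proved here by the pointwise interpolation method of \cite{Hed,GMO}. What we add is the barrier above and the use of \eqref{two}, which together remove the case analysis.
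\end{remark}

\begin{remark}
Condition \eqref{div} holds if $m(r)\ge cr/\log r$ for large $r$. Thus Theorem \ref{thm2}(1) contains \cite[Theorem 1.2(1)]{MX}, without the hypothesis $\theta_0\in L^\infty$. Theorem \ref{thm2}(2) is the a priori estimate behind \cite[Theorem 1.2(2)]{MX}. We do not treat the limit $\epsilon\to0$ for the data considered there, which merely vanish at infinity and for which the integral in \eqref{u} may diverge.
\end{remark}

Section \ref{sec2} contains three lemmas. Proposition \ref{prop} is proved in Section \ref{sec3}, and the two theorems in Section \ref{sec4}.

We write $B_r(x)$ for a ball, $B_r=B_r(0)$, and $[f]_\beta=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\beta$ for $0\le\beta<1$. The Fourier transform is unitary. The positive constants $c,C$ may change from line to line. A \emph{smooth solution} is one that is $C^1$ in time with values in every $H^k(\R^d)$. It therefore tends to zero as $|x|\to\infty$, uniformly on compact time intervals.

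\section{Preliminaries and auxiliary lemmas}\label{sec2}

Put $s=\alpha-\sigma\in]0,1]$ and $\mu(r)=m(r^{-1})$. By \eqref{K}--\eqref{m},
\begin{equation}\label{mu}
 r^s\mu(r)\ \text{is non-increasing},\qquad K(z)\ge c_1^{-1}\mu(r)|z|^{-d}\quad\text{for }0<|z|\le r.
\end{equation}
The symbol of $\LL$ is $A(\zeta)=\int(1-\cos(\zeta\cdot z))K(z)\dd z$, and $0\le A(\zeta)\le C(1+|\zeta|^2)$. Keeping only the region $|z|\le|\zeta|^{-1}$ and using \eqref{mu}, we get
\begin{equation}\label{A}
 A(\zeta)\ge c\,m(|\zeta|),\qquad\text{hence}\qquad A(\zeta)\ge c|\zeta|^s-C.
\end{equation}

\subsection{Estimates for the regularized equation}

In this subsection $\divg u=0$, and $\theta$ is a smooth solution of \eqref{reg} with $\|\theta(0)\|_{L^2}\le E$, $E>0$. Multiplying by $\theta$ gives
\begin{equation}\label{energy}
 \|\theta(t)\|_{L^2}^2+2\int_0^t\!\!\int_{\R^d}A\,|\widehat\theta|^2\dd\zeta\dd t'\le E^2.
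\end{equation}

\begin{lemma}\label{lem-inf}
If $t_0,\rho>0$ and $\mu(\rho)\ge\dfrac{2c_1d}{|B_1|\,s\,t_0}$, then $\|\theta(t)\|_{L^\infty}\le2E|B_\rho|^{-1/2}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
By \eqref{energy} and time translation it is enough to consider $t=t_0$. Set $r(t)=\rho\,(t/t_0)^{1/s}$ and $N(t)=2E|B_{r(t)}|^{-1/2}$, so that $N(0+)=\infty$. If the claim fails, there is a first time $t\in]0,t_0]$ at which $|\theta(x,t)|=N(t)$ for some $x$. The two signs are treated alike, so let $\theta(x,t)=N(t)$. At this point $\nabla\theta=0$, $\Delta\theta\le0$ and $\partial_t\theta\ge N'$. The mean of $\theta$ over $B_r(x)$ is at most $N/2$ by Cauchy--Schwarz, and $\mu(r)\ge\mu(\rho)t_0/t$ by \eqref{mu}. Therefore
\begin{equation}\label{one}
 \frac{d}{2st}N=-N'\ge\LL\theta(x)\ge\frac{\mu(r)}{c_1r^d}\int_{B_r}\big(N-\theta(x+z)\big)\dd z\ge\frac{|B_1|}{2c_1}\mu(r)N\ge\frac d{st}N,
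\end{equation}
which is absurd.
\end{proof}

\begin{lemma}\label{lem-reg}
\begin{enumerate}[(1)]
\item For $\epsilon>0$ and data in $C_c^\infty$, equation \eqref{reg} has a global smooth solution.
\item If $\beta\in]1-s,1[$ and $[\theta(t)]_\beta\le Q$ for $t\ge\tau$, then for every integer $k\ge1$,
\[
 \|\nabla^k\theta(t)\|_{L^2}^2\le C\big(1+(t-\tau)^{-2k/s}\big),\qquad t>\tau,
\]
where $C$ depends on $k,\beta,s,Q,E$ but not on $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\|\nabla^k\theta\|_{L^2}^2$. We first show that, for every $\beta\in[0,1[$,
\begin{equation}\label{Hk}
 \frac12Y'\le\int_{\R^d}\Big(C[\theta]_\beta|\zeta|^{1-\beta}-A(\zeta)-\epsilon|\zeta|^2\Big)|\zeta|^{2k}|\widehat\theta|^2\dd\zeta.
\end{equation}
Put $\ell=k+\frac{1-\beta}2$ and $\lambda_j=\frac{j-\beta}{\ell-\beta}\in]0,1[$ for $1\le j\le k$. Let $\Delta_q$, $q\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks, and $F_j=(\sum_q4^{q(\ell-j)}|\nabla^j\Delta_q\theta|^2)^{1/2}$. Then $\|F_j\|_{L^2}\le C\|\theta\|_{\dot H^\ell}$ by Plancherel. Since the kernel of $\nabla^j\Delta_q$ has mean zero, we have pointwise
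\[
 |\nabla^j\theta|\le\sum_q\min\big\{C[\theta]_\beta2^{q(j-\beta)},\ 2^{-q(\ell-j)}F_j\big\}\le C[\theta]_\beta^{1-\lambda_j}F_j^{\lambda_j},
\]
by summing two geometric series. As $\PP$ is bounded on $L^{2/\lambda_j}$,
\[
 \|\nabla^j\theta\|_{L^{2/\lambda_j}}+\|\nabla^ju\|_{L^{2/\lambda_j}}\le C[\theta]_\beta^{1-\lambda_j}\|\theta\|_{\dot H^\ell}^{\lambda_j}.
\]
Now $\lambda_j+\lambda_{k+1-j}+\lambda_k=2$. Hence $\divg u=0$ and H\"older's inequality give
\[
 \Big|\int\nabla^k(u\cdot\nabla\theta)\cdot\nabla^k\theta\dd x\Big|\le C\sum_{j=1}^k\int|\nabla^ju||\nabla^{k+1-j}\theta||\nabla^k\theta|\dd x\le C[\theta]_\beta\|\theta\|_{\dot H^\ell}^2,
\]
which proves \eqref{Hk}.

(1) For $k>\frac d2+1$, the bilinear map $(f,g)\mapsto\PP f\cdot\nabla g$ is bounded from $H^k\times H^k$ to $H^{k-1}$, and $e^{t(\epsilon\Delta-\LL)}:H^{k-1}\to H^k$ has norm at most $C(1+(\epsilon t)^{-1/2})$. The contraction principle and parabolic smoothing thus give a smooth solution, which continues as long as its $H^k$ norm is bounded. If its lifespan $T^*$ were finite, Lemma \ref{lem-inf} would bound $[\theta]_0$ on $[T^*/2,T^*[$. Then \eqref{Hk} with $\beta=0$ would give $Y'\le C_\epsilon Y$ there, a contradiction.

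(2) Since $1-\beta<s$, the multiplier of $|\widehat\theta|^2$ in \eqref{Hk} is at most $C-c|\zeta|^{2k+s}$, by \eqref{A}. Interpolation and \eqref{energy} give $Y^{1+s/(2k)}\le E^{s/k}\|\theta\|_{\dot H^{k+s/2}}^2$. Hence $Y'\le C-cY^{1+s/(2k)}$ for $t\ge\tau$. For large $C'$ the function $C'(1+(t-\tau)^{-2k/s})$ is a supersolution which is infinite at $t=\tau$, and the bound follows.
\end{proof}

\subsection{A two-point inequality}

The next lemma fixes the constant $c_*$.

\begin{lemma}\label{lem-two}
Let $\beta\in]0,1[$, $f\in\bigcap_kH^k$, $\xi=|x-y|>0$ and $w=f(x)-f(y)>0$. Suppose that
\begin{equation}\label{growth}
 |f(p)-f(q)|\le w\,\max\{1,|p-q|/\xi\}^\beta\qquad\text{for all }p,q\in\R^d.
\end{equation}
Then $\Delta f(x)\le\Delta f(y)$, and $D=\LL f(x)-\LL f(y)$ satisfies, with $c_*=c_*(d,a,S,c_1)>0$,
\begin{equation}\label{D}
 D\ge c_*(1-\beta)\,\mu(\xi)\,w,\qquad D\ge c_*(1-\beta)^2\mu(\xi)\,|\PP f(x)-\PP f(y)|.
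\end{equation}
\end{lemma}

\begin{proof}
Let $h=x-y$ and
\[
 g(z)=w-f(x+z)+f(y+z),\qquad G=\int_{B_\xi}\frac{g(z)}{|z|^d}\dd z.
\]
Then $g(0)=0$, and $0\le g\le2w$ by \eqref{growth}. So $G$ is finite and $\Delta g(0)\ge0$, which is the first assertion. By \eqref{mu},
\begin{equation}\label{DG}
 D=\int_{\R^d}gK\dd z\ge c_1^{-1}\mu(\xi)\,G.
\end{equation}
It remains to bound $w$ and $|\PP f(x)-\PP f(y)|$ by $G$.

Two consecutive increments add up to one of length $2\xi$. Since $2^\beta\le1+\beta$,
\begin{equation}\label{two}
 g(z)+g(z+h)=2w-\big(f(y+z+2h)-f(y+z)\big)\ge(2-2^\beta)w\ge(1-\beta)w.
\end{equation}
The balls $B_{\xi/2}(\pm h/2)$ are disjoint subsets of $B_\xi$. Integrating \eqref{two} over $B_{\xi/2}(-h/2)$ therefore gives
\begin{equation}\label{Gw}
 G\ge2^{-d}|B_1|(1-\beta)w.
\end{equation}

For the velocity, set $S_\xi=S\,1_{\{|z|\ge\xi\}}$ and $J(z)=S_\xi(z-h)-S_\xi(z)$. Using the bound on $S$ for $|z|\le2\xi$ and the bound on $\nabla S$ for $|z|>2\xi$, we find $|J(z)|\le C\xi(\xi+|z|)^{-d-1}$. Also $\int J=0$, because $\int_{B_r}J=O(\xi/r)$ as $r\to\infty$. Split \eqref{u} at $|z|=\xi$. Since $S$ has mean zero on spheres,
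\[
 \PP f(x)-\PP f(y)=a\,w-\int_{B_\xi}S g\dd z+\int_{\R^d}J(z)\big(f(y+z)-f(y)\big)\dd z.
\]
By \eqref{growth} and scaling, the last integral is bounded by $Cw\int(1+|z|)^{\beta-d-1}\dd z\le Cw/(1-\beta)$. With \eqref{Gw} we obtain
\[
 |\PP f(x)-\PP f(y)|\le CG+\frac{Cw}{1-\beta}\le\frac{CG}{(1-\beta)^2},\qquad C=C(d,a,S).
\]
This bound, \eqref{Gw} and \eqref{DG} prove \eqref{D}.
\end{proof}

\section{Proof of Proposition \ref{prop}: the eventual H\"older bound}\label{sec3}

Let $\kappa=\frac12c_*(1-\beta)^2$ and, with $t_1$ as in \eqref{holder},
\[
 \omega(\xi)=\int_0^\xi\min\{\kappa\mu(r),\,Q\beta r^{\beta-1}\}\dd r,\qquad b(t)=2M\Big(1-\frac t{t_1}\Big)^{1/s}.
\]
By \eqref{R} and monotone convergence, we can fix $Q$ so large that $\omega(R)\ge2M$. The function $\omega$ is increasing and $C^1$ on $]0,\infty[$. Since $1-\beta<s$, \eqref{mu} shows that $r^{1-\beta}\omega'(r)$ is non-increasing, whence
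\begin{equation}\label{scal}
 \omega(\lambda\xi)=\lambda\int_0^\xi\omega'(\lambda r)\dd r\le\lambda^\beta\omega(\xi),\qquad\lambda\ge1.
\end{equation}
We claim that
\begin{equation}\label{claim}
 \theta(x,t)-\theta(y,t)<\omega(|x-y|)+b(t)\qquad\text{for all }x,y\in\R^d,\ 0\le t<t_1.
\end{equation}
Letting $t\to t_1$ then gives $[\theta(t_1)]_\beta\le Q$, because $\omega(\xi)\le Q\xi^\beta$. The same holds for every forward time translate of $\theta$, and this is \eqref{holder}.

Inequality \eqref{claim} is true at $t=0$, as $b(0)=2M$. Suppose that it fails at some time $T<t_1$. Every triple $(x,y,t)$ with $t\le T$ at which it fails satisfies $\theta(x,t)-\theta(y,t)\ge b(T)>0$ and $\omega(|x-y|)<2M$, so $0<|x-y|<R$. By the decay of $\theta$ these triples form a compact set. Choose one with $t>0$ minimal. At this time \eqref{claim} holds with $\le$ for all pairs, and with $\xi=|x-y|$ we have
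\[
 w:=\theta(x,t)-\theta(y,t)=\omega(\xi)+b(t).
\]
Consequently
\[
 \nabla\theta(x)=\nabla\theta(y)=\omega'(\xi)\frac{x-y}{\xi},\qquad b'\le\partial_t\theta(x)-\partial_t\theta(y).
\]
By \eqref{scal} and $b\ge0$, the function $f=\theta(\cdot,t)$ satisfies \eqref{growth}. The equation, Lemma \ref{lem-two} and $\omega'\le\kappa\mu$ now give
\begin{equation}\label{contact}
 b'\le\omega'(\xi)|u(x)-u(y)|-D\le-\tfrac12D\le-\tfrac12c_*(1-\beta)\mu(\xi)\,w.
\end{equation}
Since $\xi<R$, we have $\omega(\xi)\ge2M\xi/R$ by \eqref{scal}, and $\mu(\xi)\ge\mu(R)(R/\xi)^s$ by \eqref{mu}. Thus $\xi$ drops out:
\[
 \mu(\xi)\,w\ge\mu(\xi)\,\omega(\xi)^s\,b^{1-s}\ge\mu(R)(2M)^sb^{1-s}.
\]
Inserting this in \eqref{contact} and recalling the value of $t_1$, we get
\begin{equation}\label{contra}
 b'\le-\frac2{s\,t_1}(2M)^sb^{1-s}=2b'.
\end{equation}
This is impossible, because $b'<0$. The proposition is proved. \qed

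\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

\subsection{Proof of Theorem \ref{thm1}: eventual regularity}\label{sec41}

We may assume $E:=\|\theta_0\|_{L^2}>0$. For $0<\epsilon\le1$, let $\theta^\epsilon$ be the global smooth solution of \eqref{reg} with datum $\phi_\epsilon*(\theta_01_{B_{1/\epsilon}})$, given by Lemma \ref{lem-reg}(1). By \eqref{A} and \eqref{energy}, $\theta^\epsilon$ is bounded in $L^\infty([0,\infty[;L^2)\cap L^2([0,T];\dot H^{s/2})$ for each finite $T$, and also for $T=\infty$ if $\sigma=0$. By the equation, $\partial_t\theta^\epsilon$ is bounded in $L^\infty([0,\infty[;H^{-d-2})$.

The Aubin--Lions lemma gives a subsequence which converges to some $\theta$ strongly in $L^2_{\rm loc}([0,\infty[\times\R^d)$ and weakly in $L^2([0,T]\times\R^d)$ for all finite $T$. Then $\PP\theta^\epsilon\to u=\PP\theta$ weakly in the latter spaces, and we may pass to the limit in the product $\theta^\epsilon\PP\theta^\epsilon$. Hence
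\[
 \int_0^\infty\!\!\int_{\R^d}\theta\,(\partial_t\varphi+u\cdot\nabla\varphi-\LL\varphi)\dd x\dd t+\int_{\R^d}\theta_0\,\varphi|_{t=0}\dd x=0
\]
for all $\varphi\in C_c^\infty([0,\infty[\times\R^d)$. So $\theta$ is a weak solution in the stated class.

Fix $t_0>0$ and take $\rho$ as in Lemma \ref{lem-inf}, so that $|\theta^\epsilon|\le M:=2E|B_\rho|^{-1/2}$ for $t\ge t_0$. Let $\beta=1-s/2$ and take $R$ satisfying \eqref{R}. By \eqref{m} we have $\mu(r)\ge m(1)\min\{r^{-s},r^{-1}\}$. This shows that $\rho$ and $R$ exist, and that they can be chosen, and $t_1$ in \eqref{holder} bounded, in terms of $s,d,t_0,E$ only.

Proposition \ref{prop}, started at time $t_0$, gives $[\theta^\epsilon(t)]_\beta\le Q$ for $t\ge t_0+t_1$. The bounds of Lemma \ref{lem-reg}(2) pass to the limit, so $\theta\in L^\infty_{\rm loc}(]t_0+t_1,\infty[;H^k)$ for every $k$. By the equation and induction, the same is true of all time derivatives of $\theta$. Thus $\theta\in C^\infty(]t_0+t_1,\infty[\times\R^d)$.

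Finally, if $\mu(r)=C_0r^{-\alpha}$ with $\alpha<1$, we can take
\[
 \rho^{-\alpha}=\frac{2c_1d}{|B_1|C_0\alpha t_0},\qquad R^{1-\alpha}=\frac{17(1-\alpha)M}{c_*C_0\alpha^2}.
\]
Then, with $C=C(d,a,S,c_1)$,
\begin{equation}\label{t1sharp}
 t_1=\frac{8R^\alpha}{c_*C_0\alpha^2}\le\frac{C}{C_0\alpha^2}\Big(\frac{C}{C_0\alpha t_0}\Big)^{\frac d{2(1-\alpha)}}\Big(\frac{C(1-\alpha)}{C_0\alpha^2}\|\theta_0\|_{L^2}\Big)^{\frac\alpha{1-\alpha}}.
\end{equation}
To deduce \eqref{t1} we need only $C_0\ge c\alpha$, which covers both a fixed $C_0$ and the normalizing constant of $|D|^\alpha$. Indeed, the first factor is then at most $C\alpha^{-1}(\alpha^{-4})^{\frac d{2(1-\alpha)}}$, and we conclude by $\alpha^{-6}\le C2^{d/\alpha}$ and $\alpha^{-3}\le\alpha^{-5}$. \qed

\subsection{Proof of Theorem \ref{thm2}: the slightly supercritical case}

Redefine $\mu(r)=\mu(c_0)(c_0/r)^s$ for $r>c_0$. The monotonicity in \eqref{mu} still holds, and so does the kernel bound for $r\le c_0$. Let $\Lambda=\int\max\{-K,0\}\dd z<\infty$. Apart from $A\ge0$, which is now assumed, the sign of $K$ was used in three places.

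First, for $|\zeta|\ge c_0^{-1}$ we now have $A(\zeta)\ge c\,m(|\zeta|)-2\Lambda$, so the second bound in \eqref{A} persists.

Second, for $\rho\le c_0$ the lower bound on $\LL\theta(x)$ in \eqref{one} decreases by at most $2\Lambda N$. So Lemma \ref{lem-inf} holds provided $4s\Lambda t_0<d$, and Lemma \ref{lem-reg} follows as before.

Third, since $0\le g\le2w$, inequalities \eqref{DG} and \eqref{D} hold for $\xi\le c_0$ with $D+2\Lambda w$ in place of $D$. If $R\le c_0$ and $c_*(1-\beta)\mu(R)\ge16\Lambda$, then \eqref{contact} becomes
\[
 b'\le-\tfrac12(D+2\Lambda w)+2\Lambda w\le-\tfrac38c_*(1-\beta)\mu(\xi)\,w,
\]
and \eqref{contra} becomes $b'\le\frac32b'$, which is still impossible. So Proposition \ref{prop} holds for all small $R$.

By \eqref{div}, condition \eqref{R} is satisfied for every $M$ and every $R>0$, while $t_1\to0$ as $R\to0$. Part (1) follows as in Subsection \ref{sec41}, with $t_0$ and $t_1$ arbitrarily small. In part (2), $K\ge0$ gives the maximum principle $|\theta|\le\|\theta(0)\|_{L^\infty}$, and we apply the proposition with $R$ so small that $t_1\le t_*$. \qed

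\end{document}
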